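\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\nrd}{nrd}

\begin{document}
\title{The spectral gap of superspecial isogeny graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

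\begin{abstract}
We study the second eigenvalue of the $(\ell,\dots,\ell)$-isogeny graph of principally polarized superspecial abelian varieties of dimension $g\geq2$ in characteristic $p$.
We prove that exactly four of these graphs with more than one vertex are Ramanujan, which answers a question of Florit and Smith.
We also find the limit of the second eigenvalue as $p\to\infty$ in every dimension, and its exact value for all $\ell$ and $p$ when $g\geq7$.
For the directed graph of good extensions we compute the second eigenvalue in every dimension. It follows that a conjecture of Decru and Reijnders is true for $g=2$ and false for $g\geq3$.
The extremal eigenfunctions are lifts of elliptic modular forms of weights $2g$ and $2$. The upper bounds use the transfer of automorphic representations to general linear groups.
\end{abstract}
\maketitle

\section{Introduction}

Isogeny graphs of supersingular elliptic curves are Ramanujan by a theorem of Pizer \cite{Pizer}, and Charles, Goren, and Lauter \cite{CGL} used this to construct hash functions. Their analogues for superspecial abelian varieties were studied by Castryck, Decru, and Smith \cite{CDS}, Jordan and Zaytman \cite{JZ}, Florit and Smith \cite{FS}, and Aikawa, Tanaka, and Yamauchi \cite{ATY}.

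In dimension at least two these graphs are expanders, but they are usually not Ramanujan in the examples that have been computed. Florit and Smith \cite{FS} asked for which dimensions, degrees, and characteristics the Ramanujan bound holds. We answer this question and determine the bound that replaces it.

\subsection{Spectral gap}

Let $\ell\neq p$ be primes. Let $X_g$ be the set of isomorphism classes of principally polarized superspecial abelian varieties of dimension $g$ over $\overline{\mathbb F}_p$. The graph $\cG_g(\ell,p)$ has vertex set $X_g$ and adjacency operator
\[
 T_\ell\varphi(A)=\sum_C\varphi(A/C),
\]
where $C$ runs over the Lagrangian subgroups of $A[\ell]$. Its degree is $N_g=\prod_{i=1}^g(\ell^i+1)$. The eigenvalues are real, $N_g$ is a simple eigenvalue, and $-N_g$ is not an eigenvalue \cite{JZ}. For $(g,p)=(2,2),(2,3),(3,2)$ the graph has one vertex. Throughout the paper we assume
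\begin{equation}\label{eq:standing}
 g\geq2,\qquad (g,p)\notin\{(2,2),(2,3),(3,2)\}.
\end{equation}
Write $\lambda_g(\ell,p)$ for the largest absolute value of an eigenvalue other than $N_g$. The graph is \emph{Ramanujan} if $\lambda_g(\ell,p)\leq2\sqrt{N_g-1}$.

By an \emph{eigenform} of weight $2k$ we mean a form $f=\sum a_n(f)q^n\in M_{2k}(\Gamma_0(p))$ with $a_1(f)=1$ that is an eigenvector of all $T_\ell$ with $\ell\ne p$ and of the Fricke involution $W_p$. Its \emph{sign} $\eps(f)$ is defined by $(-1)^kf|W_p=\eps(f)f$. Let $\mathcal P_g(p)$ be the set of pairs $(f,h)$ of eigenforms of the same sign such that $f$ is cuspidal of weight $2g$ and $h$ has weight $2$. We allow $h$ to be the Eisenstein series $h_0$, for which $a_\ell(h_0)=\ell+1$ and $\eps(h_0)=1$. Put
\[
 \lambda_\ell(f,h)=N_{g-2}\bigl(a_\ell(f)+\ell^{g-1}a_\ell(h)\bigr),\qquad
 \Lambda_g(\ell)=N_{g-2}\,\ell^{g-1}(\sqrt\ell+1)^2 .
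\]

\begin{thm}[Section~\ref{subsec:gap}]\label{thm:gap}
The following hold.
\begin{enumerate}
\item We have $\lambda_g(\ell,p)\leq\Lambda_g(\ell)$ and $\lim_{p\to\infty}\lambda_g(\ell,p)=\Lambda_g(\ell)$.
\item If $g\geq7$, then for all $\ell$ and $p$
\[
 \lambda_g(\ell,p)=\max_{(f,h)\in\mathcal P_g(p)}|\lambda_\ell(f,h)| .
\]
For $3\leq g\leq6$ the same formula holds when $p$ is large in terms of $\ell$.
\end{enumerate}
\end{thm}

A spectral gap independent of $p$ was first obtained in \cite{ATY}, where the optimal value for $g=2$ is also predicted. Corte-Real Santos, Kir, Ta\"ibi, and Wesolowski \cite{CKTW} treat every dimension and allow level structures. From Arthur's classification they deduce
$\lambda_g(\ell,p)/N_g\leq2/(\ell^{g/2}+\ell^{-g/2})$, and for $g=\ell=2$ their argument gives the bound $\Lambda_2(2)=6+4\sqrt2$. We quote these results from the accounts in \cite{Pham,Dang}. Our upper bound also starts from Arthur parameters. Part~(1) shows that the optimal constant for $\cG_g(\ell,p)$ is $\Lambda_g(\ell)/N_g\asymp\ell^{1-g}$. For $g=\ell=2$, Dang \cite{Dang} obtained the limit under a conjectural description of the spectrum.

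\begin{thm}[Section~\ref{subsec:ramanujan}]\label{thm:ramanujan}
The graph $\cG_g(\ell,p)$ is Ramanujan if and only if
\[
 (g,\ell,p)\in\{(2,2,5),\ (2,2,7),\ (2,3,7),\ (3,2,3)\}.
\]
\end{thm}

Jordan and Zaytman \cite{JZ} found these four graphs among $174$ examples with $g\leq3$. Florit and Smith computed $\lambda_2(2,p)$ for $p\leq601$ and conjectured from their data that $11\leq\lambda_2(2,p)\leq12$ for every $p\geq41$. In Proposition~\ref{prop:FS} we prove the lower bound for $p\geq293$. Together with their computation and the bound $6+4\sqrt2$, this proves the conjecture.

Decru and Reijnders \cite{DR} introduced a directed graph whose paths are the chains of good extensions of \cite{CDS}. Its vertices are the classes of pairs $(A,H)$ with $H\subset A[\ell]$ Lagrangian, and its adjacency operator is
\[
 U_\ell\Phi(A,H)=\sum_{C\cap H=0}\Phi(A/C,A[\ell]/C),
\]
where $C$ is again Lagrangian. Its degree is $\ell^{g(g+1)/2}$.

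\begin{thm}[Section~\ref{subsec:good}]\label{thm:good}
For all $\ell$ and $p$, the largest absolute value of an eigenvalue of $U_\ell$ other than $\ell^{g(g+1)/2}$ is $\ell^{(g^2-g+2)/2}$.
\end{thm}

Decru and Reijnders conjectured that this absolute value tends to $\ell^{g^2/2}$ as $p\to\infty$, and Pham proved that it is at most $\ell^{g^2/2}$; see \cite[Section~1 and Theorem~7.4]{Pham}. Thus the conjecture is true for $g=2$, with equality for every $p\geq5$, and false for every $g\geq3$.

The upper bounds in Theorems~\ref{thm:gap} and~\ref{thm:good} use Shin's weak transfer \cite{Shin}. Like Arthur's classification, it rests on the twisted weighted fundamental lemma, which is proved in the recent preprint \cite{HD}. Theorem~\ref{thm:ramanujan}, Proposition~\ref{prop:FS}, and Theorem~\ref{thm:lift} below do not depend on it.

\subsection{Construction of eigenfunctions}

\begin{thm}\label{thm:lift}
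Let $g\geq3$. For every $(f,h)\in\mathcal P_g(p)$ there is a nonconstant function $\varphi$ on $X_g$ with $T_\ell\varphi=\lambda_\ell(f,h)\varphi$ for all $\ell\neq p$.
\end{thm}

In dimension two the corresponding functions are the lifts of Ihara \cite{Ihara} and Yoshida \cite{Yoshida}; see also \cite{Gan}. We construct them from the theta series of the lattices $\Hom(E,A)$, where $E$ is a supersingular elliptic curve. The average of these series over the varieties with an elliptic factor is a product of two explicit modular forms. Rankin's method applied to this product shows that the lifts do not vanish on $X_g$. The Fourier coefficients of the same product give the moments of a measure on the spectrum of $T_\ell$, and hence lower bounds that are uniform in $p$. Conversely, a large eigenvalue forces a pole of the standard $L$-function, and we show that such a pole occurs only for these lifts.

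\section*{Notation and conventions}

Automorphisms of abelian varieties preserve the polarization. Let $\mu_g$ be the probability measure on $X_g$ with $\mu_g(A)$ proportional to $1/|\Aut A|$. The operators $T_\ell$ are self-adjoint on $L^2(X_g,\mu_g)$.

Fix $E_0\in X_1$ and put $\cO=\End E_0$ and $B=\cO\otimes\Q$. Let $V=B^g$ with the standard Hermitian form, and let $G\subset\widetilde G$ be its groups of isometries and similitudes. Let $K$ and $\widetilde K$ be the stabilizers of $\cO^g$ in their finite adelic points. The functor $A\mapsto L_A=\Hom(E_0,A)$ is fully faithful and identifies $X_g$ with the set of classes of positive definite unimodular Hermitian $\cO$-lattices of rank $g$. Thus
\[
 X_g=G(\Q)\backslash G(\A_{\rm fin})/K=\widetilde G(\Q)\backslash\widetilde G(\A_{\rm fin})/\widetilde K;
\]
see \cite{IKO,JZ}. A \emph{Hecke eigenfunction} is a nonzero function on $X_g$ that is an eigenvector of the spherical Hecke algebra of $\widetilde G(\Q_\ell)\simeq\GSp_{2g}(\Q_\ell)$ for every $\ell\neq p$. The space $L^2(X_g)$ has an orthogonal basis of Hecke eigenfunctions.

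For $f\in M_{2k}(\Gamma_0(p))$ put $f^\iota(z)=(-1)^kp^{-k}z^{-2k}f(-1/pz)=(-1)^k(f|W_p)(z)$. The involution $\iota$ is multiplicative and preserves the Petersson product. The cuspidal eigenforms of sign $\eps$ are the newforms of that sign and the forms $f_0(z)+\eps(-p)^kf_0(pz)$, where $f_0$ is a normalized cuspidal Hecke eigenform of level one. They satisfy Deligne's bound $|a_\ell(f)|\leq2\ell^{k-1/2}$. The unique $\iota$-invariant Eisenstein series of weight $2k$ with constant term one is
\begin{equation}\label{eq:eis}
 \cE_k=1+c_k\sum_{n\geq1}\bigl(\sigma_{2k-1}(n)+(-p)^k\sigma_{2k-1}(n/p)\bigr)q^n,\qquad
 c_k=\frac{C_k}{p^k+(-1)^k}.
\end{equation}
Here $C_k=(2\pi)^{2k}/((2k-1)!\,\zeta(2k))$. The sequence $C_k$ begins $24,240,504,480,264$ and decreases for $k\geq3$. We have $\cE_1=c_1h_0$.

\section{Theta series and Hecke operators}

\subsection{The commutation relation}
For $E\in X_1$ and $A\in X_g$, let $x^\dagger$ be the adjoint of $x\in\Hom(E,A)$ with respect to the polarizations. Put $Q(x)=x^\dagger x\in\Z$ and
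\[
 \theta_{E,A}=\sum_{x\in\Hom(E,A)}q^{Q(x)}=\sum_{n\geq0}r_n(E,A)q^n .
\]
The form $x^\dagger y$ is unimodular over $\End E$. Let $\mathfrak p$ be the different of $\End E$, so that $\mathfrak p^2=(p)$. The dual of the even lattice $(\Hom(E,A),Q)$ is $p^{-1}\Hom(E,A)\mathfrak p$. Hence this lattice has rank $4g$, level $p$, and determinant $p^{2g}$. Moreover, $\Hom(E,A)\mathfrak p$ consists of the maps that factor through the Frobenius isogeny $E\to E^{(p)}$. Poisson summation therefore gives
\begin{equation}\label{eq:fricke}
 \theta_{E,A}\in M_{2g}(\Gamma_0(p)),\qquad \theta_{E,A}^\iota=\theta_{E^{(p)},A}.
\end{equation}
This also holds in dimension one. The next lemma is a form of Eichler's commutation relation; compare \cite{Yoshida}.

\begin{lem}\label{lem:comm}
Let $C$ run over the Lagrangian subgroups of $A[\ell]$ and $D$ over the subgroups of order $\ell$ of $E$. Then
\[
 \sum_C\theta_{E,A/C}=N_{g-2}\Bigl(\theta_{E,A}|T_\ell+\ell^{g-1}\sum_D\theta_{E/D,A}\Bigr).
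\]
\end{lem}
\begin{proof}
We write the $n$-th coefficient of each side as a sum over the $y\in\Hom(E,A)$ with $Q(y)=\ell n$. For such $y$ the subgroup $y(E[\ell])$ is isotropic. Let $j\in\{0,1,2\}$ be its dimension.

Composition with the dual isogeny $A/C\to A$ multiplies $Q$ by $\ell$ and identifies $\Hom(E,A/C)$ with the set of $y$ satisfying $y(E[\ell])\subset C$. So $y$ is counted $N_{g-j}$ times on the left.

The $n$-th coefficient of $\theta_{E,A}|T_\ell$ is $r_{\ell n}(E,A)+\ell^{2g-1}r_{n/\ell}(E,A)$, and $r_{n/\ell}(E,A)$ counts the $y$ with $j=0$. The number $r_n(E/D,A)$ counts the $y$ that kill $D$. For $j=2,1,0$ the weight of $y$ inside the parentheses is thus
\[
 1,\qquad 1+\ell^{g-1},\qquad 1+\ell^{2g-1}+\ell^{g-1}(\ell+1),
\]
respectively. In each case this is $N_{g-j}/N_{g-2}$.
\end{proof}

By Eichler's theory of Brandt matrices \cite{Gross}, the space $L^2(X_1)$ has a real orthonormal basis $(\xi_h)$, indexed by the eigenforms of weight $2$, such that
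\begin{equation}\label{eq:eichler}
 \xi_{h_0}=1,\qquad T_\ell\xi_h=a_\ell(h)\xi_h,\qquad
 \theta_{E,E'}=c_1\sum_h\xi_h(E)\xi_h(E')\,h .
\end{equation}
By \eqref{eq:fricke} we have $\xi_h(E^{(p)})=\eps(h)\xi_h(E)$. For $\varphi\in L^2(X_g)$ define
\[
 \Theta_h(\varphi)=\iint\xi_h(E)\varphi(A)\,\theta_{E,A}\,d\mu_1(E)\,d\mu_g(A).
\]
Then $\Theta_h(\varphi)^\iota=\eps(h)\Theta_h(\varphi)$, and Lemma~\ref{lem:comm} gives
\begin{equation}\label{eq:intertwine}
 \Theta_h(T_\ell\varphi)=N_{g-2}\bigl(\Theta_h(\varphi)|T_\ell+\ell^{g-1}a_\ell(h)\Theta_h(\varphi)\bigr).
\end{equation}
If $\varphi$ is orthogonal to the constants, then $\Theta_h(\varphi)$ vanishes at $\infty$. It is then cuspidal, because $\iota$ interchanges the two cusps. We obtain the following.

\begin{cor}\label{cor:theta-eigen}
Let $\varphi$ be a nonconstant Hecke eigenfunction with $\Theta_h(\varphi)\neq0$. Then $\Theta_h(\varphi)$ is a multiple of an eigenform $f$ with $(f,h)\in\mathcal P_g(p)$, and $T_\ell\varphi=\lambda_\ell(f,h)\varphi$ for all $\ell\neq p$.
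\end{cor}

\subsection{Averages of theta series}
The first identity below is a case of the Siegel--Weil formula. Neither identity needs the exclusions in \eqref{eq:standing}.

\begin{lem}\label{lem:average}
For every $E\in X_1$ we have
\[
 \int\theta_{E,A}\,d\mu_g(A)=\cE_g,\qquad
 \Theta_h\bigl(r_1(E,\cdot)\bigr)=c_1c_g\,\xi_h(E)\,h\,\cE_{g-1}.
\]
\end{lem}
\begin{proof}
In dimension one the first identity follows from \eqref{eq:eichler}. For $g\geq2$, formula \eqref{eq:intertwine} shows that $T_\ell$ acts on $\Theta_h(1)$ by
\[
 1+\ell^{2g-1}+\ell^{g-1}(\ell+1-a_\ell(h)).
\]
If $h\neq h_0$, this exceeds every eigenvalue of $T_\ell$ on $M_{2g}(\Gamma_0(p))$, so $\Theta_h(1)=0$. The form $\Theta_{h_0}(1)$ is an $\iota$-invariant Eisenstein series with constant term one, so it is $\cE_g$. This proves the first identity.

An element $x\in\Hom(E,A)$ with $Q(x)=1$ is the same as a decomposition $A\simeq E\times A'$ with $A'\in X_{g-1}$, and $\Aut(A,x)=\Aut A'$. Hence
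\[
 \int r_1(E,A)\varphi(A)\,d\mu_g(A)=c\int\varphi(E\times A')\,d\mu_{g-1}(A')
\]
with $c$ independent of $\varphi$. Taking $\varphi=1$ gives $c=c_g$. Now use $\theta_{E',E\times A'}=\theta_{E',E}\,\theta_{E',A'}$, the first identity in dimension $g-1$, and \eqref{eq:eichler}.
\end{proof}

\section{Construction of eigenfunctions}

\subsection{Nonvanishing of the lifts}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Choose $E$ with $\xi_h(E)\neq0$. The function $\varphi_0=r_1(E,\cdot)-c_g$ is orthogonal to the constants. By Lemma~\ref{lem:average}, the Petersson product $\langle f,\Theta_h(\varphi_0)\rangle$ is a nonzero multiple of $\langle f,h\cE_{g-1}\rangle$.

Let $\cE^\infty$ be the Eisenstein series of weight $2g-2\geq4$ attached to the cusp $\infty$ of $\Gamma_0(p)$, with constant term one. Then $\cE_{g-1}=\cE^\infty+(\cE^\infty)^\iota$. Since $\eps(f)=\eps(h)$, we have $\langle f,h\cE_{g-1}\rangle=2\langle f,h\cE^\infty\rangle$. By Rankin's unfolding this is a nonzero multiple of
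\[
 \sum_{n\geq1}a_n(f)a_n(h)\,n^{1-2g}.
\]
The terms are $O(n^{3/2-g+\delta})$ for every $\delta>0$, so the series is an absolutely convergent Euler product. Its factor at $\ell\neq p$ has numerator $1-\ell^{2-2g}$. At $p$ we have $a_{p^j}(h)=\eps(h)^j$, and the numerator is $1$ if $f$ is new and $1+(-1)^gp^{1-g}$ if $f$ is old. Thus the series is nonzero.

It follows that $\langle f,\Theta_h(\varphi)\rangle\neq0$ for some nonconstant Hecke eigenfunction $\varphi$. Corollary~\ref{cor:theta-eigen} gives its eigenvalues.
\end{proof}

\subsection{A measure on the spectrum}
Write
\begin{equation}\label{eq:b}
 \cE_1\cE_{g-1}-\cE_g=\sum_{n\geq1}b(n)q^n .
\end{equation}
Then $b(1)=c_1+c_{g-1}-c_g$ is positive under \eqref{eq:standing}. Indeed, for $g=2$ it equals
$48(p-2)(p-3)/((p-1)(p^2+1))$, and for $g\geq3$ we have $c_g<c_{g-1}$. Put $\beta(n)=b(n)/b(1)$. Define polynomials by
\[
 P_0=1,\qquad P_1=x,\qquad P_{j+1}=xP_j-\ell^{2g-1}P_{j-1},
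\]
so that $T_{\ell^j}=P_j(T_\ell)$ in weight $2g$.

\begin{prop}\label{prop:measure}
There is a probability measure $\varrho$ on $[-2\ell^{g-1/2},2\ell^{g-1/2}]$ with the following properties.
\begin{enumerate}
\item For every $x$ in its support, $N_{g-2}(x+\ell^{g-1}+\ell^g)$ is an eigenvalue of $\cG_g(\ell,p)$ other than $N_g$.
\item For every $j\geq0$ we have $\int P_j\,d\varrho=\beta(\ell^j)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $u=\int r_1(E,\cdot)\,d\mu_1(E)-c_g$. By Lemma~\ref{lem:average}, the function $u$ is orthogonal to the constants and
\begin{equation}\label{eq:u}
 \Theta_{h_0}(u)=c_g(\cE_1\cE_{g-1}-\cE_g)\neq0 .
\end{equation}
If $\varphi$ is orthogonal to the constants, then $a_1(\Theta_{h_0}(\varphi))=\langle\varphi,u\rangle$. The operator $S=T_\ell/N_{g-2}-\ell^{g-1}-\ell^g$ satisfies $\Theta_{h_0}(S\varphi)=\Theta_{h_0}(\varphi)|T_\ell$. Hence $\langle P_j(S)u,u\rangle=c_gb(\ell^j)$. Let $\varrho$ be the spectral measure of $S$ for the unit vector $u/\lVert u\rVert$. It satisfies (1) and (2).

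If the projection $u_x$ of $u$ to the $x$-eigenspace of $S$ is nonzero, then the cusp form $\Theta_{h_0}(u_x)$ has first coefficient $\lVert u_x\rVert^2\ne0$. So $x$ satisfies Deligne's bound.
\end{proof}

Let $x_g(\ell,p)$ be the largest point in the support of $\varrho$. Then
\begin{equation}\label{eq:lower}
 \lambda_g(\ell,p)\geq N_{g-2}\bigl(x_g(\ell,p)+\ell^{g-1}+\ell^g\bigr),\qquad
 x_g(\ell,p)\geq\max\{\beta(\ell),-2\ell^{g-1/2}\}.
\end{equation}

\begin{cor}\label{cor:liminf}
We have $\liminf_{p\to\infty}\lambda_g(\ell,p)\geq\Lambda_g(\ell)$.
\end{cor}
\begin{proof}
By \eqref{eq:eis}, $\beta(n)\to\sigma_1(n)$ as $p\to\infty$. With $x=2\ell^{g-1/2}\cos t$ we have $P_j(x)=\ell^{j(g-1/2)}\sin((j+1)t)/\sin t$. Therefore $\varrho$ converges weakly to
\[
 \frac2\pi\sum_{j\geq0}\sigma_1(\ell^j)\,\ell^{-j(g-1/2)}\sin((j+1)t)\sin t\,dt,\qquad 0\leq t\leq\pi .
\]
The coefficients decay geometrically, so the density is real analytic. It is not identically zero, and so the limit has full support. Thus $x_g(\ell,p)\to2\ell^{g-1/2}$.
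\end{proof}

\section{Arthur parameters and theta series}

In this section $\varphi$ is a nonconstant Hecke eigenfunction. Let $(\alpha_0;\alpha_1,\dots,\alpha_g)$ be its Satake parameter at $\ell$. The center acts trivially, so $\alpha_0^2\alpha_1\cdots\alpha_g=1$. The eigenvalue of $T_\ell$ is
\begin{equation}\label{eq:satake}
 \lambda_\ell(\varphi)=\ell^{g(g+1)/4}\alpha_0\prod_{i=1}^g(1+\alpha_i).
\end{equation}
The standard parameter is $\{1,\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}\}$. We write $L^p(s,\varphi)$ for the corresponding Euler product over $\ell\neq p$, and put $\zeta^p(s)=(1-p^{-s})\zeta(s)$. Let $\pi$ be an irreducible summand of the representation of $G(\A)$ generated by $\varphi$. It has a $K$-fixed vector, and $\pi_\infty$ is trivial.

\subsection{Arthur parameters}
We follow the method by which Chenevier and Lannes \cite{CL} study neighbors of unimodular lattices, as is also done in \cite{CKTW}. We use three known results.

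First, by the weak transfer \cite{Shin} (see also \cite{Arthur,HD}) there are unitary cuspidal representations $\pi_i$ of $\GL_{n_i}(\A)$ and integers $d_i\geq1$, with $\sum n_id_i=2g+1$, such that the isobaric sum
\[
 \Pi=\mathop{\boxplus}_i\ \mathop{\boxplus}_{j=1}^{d_i}\ \pi_i|\det|^{(d_i+1)/2-j}
\]
has the following properties. At every $\ell\neq p$ it is unramified, and its Satake parameter is the standard parameter of $\varphi$. Its infinitesimal character is $\{g,g-1,\dots,-g\}$.

Second, a self-dual cuspidal representation of $\GL_n(\A)$ whose infinitesimal character consists of distinct integers, or of distinct elements of $\frac12+\Z$, is tempered at $\infty$ and at the unramified primes \cite{Clozel90,Clozel13,Caraiani}.

Third, there are local factors $\gamma(s,\pi_v)$ such that
\[
 L^p(s,\varphi)=\gamma(s,\pi_p)\gamma(s,\pi_\infty)L^p(1-s,\varphi).
\]
They are multiplicative for subquotients of induced representations, with the factors of Godement and Jacquet on the linear blocks. For the trivial representation of the group of an anisotropic Hermitian space of dimension $n$, the factor is the product $\prod_{|j|\leq n}\gamma(s+j,\mathbf 1)$ of Tate factors, up to a function without zeros or poles \cite{LR,Kakuhama}.

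\begin{lem}\label{lem:support}
The cuspidal support of $\Pi_p$ consists of unramified characters.
\end{lem}
\begin{proof}
The two functional equations of $L^p(s,\varphi)=L^p(s,\Pi)$ give
\[
 \gamma(s,\pi_p)/\gamma(s,\Pi_p)=\gamma(s,\Pi_\infty)/\gamma(s,\pi_\infty).
\]
The left side is a rational function of $p^s$. The right side has no zeros or poles when $|\operatorname{Im}s|$ is large. Hence $\gamma(s,\pi_p)$ and $\gamma(s,\Pi_p)$ have the same divisor on $\C^\times$ in the variable $p^s$.

The divisor of $\gamma(s,\chi)$ for an unramified character $\chi$ is $[\chi(p)]-[p\chi(p)]$. Every other supercuspidal representation of a general linear group has zero divisor. The group $K_p$ contains an Iwahori subgroup, so $\pi_p$ is a subquotient of an unramified principal series \cite{Borel}. By multiplicativity, $\gamma(s,\pi_p)$ has the divisor of a product of $2g+1$ unramified Tate factors. The endomorphism $[a]\mapsto[a]-[pa]$ of the group of divisors on $\C^\times$ is injective. Thus the cuspidal support of $\Pi_p$ contains $2g+1$ unramified characters.
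\end{proof}

\begin{lem}\label{lem:shape}
Each $\pi_i$ is self-dual, has trivial central character, and is tempered at every $\ell\neq p$. Exactly one of the numbers $n_id_i$ is odd, and the others are divisible by $4$. If $d_i$ is even, then $n_i$ is even.
\end{lem}
\begin{proof}
Since $\Pi$ is self-dual, duality permutes the pairs $(\pi_i,d_i)$. The infinitesimal character of $\pi_i$ is real and $\pi_i$ is unitary. So it is symmetric about zero and equals that of $\pi_i^\vee$. The infinitesimal character of $\Pi$ has no repetitions, and therefore $\pi_i\simeq\pi_i^\vee$. Temperedness follows. By Lemma~\ref{lem:support} the central character of $\pi_i$ is unramified at every prime. It has order at most two, so it is trivial.

If $n_id_i$ is odd, the $i$-th summand contributes $0$ to the infinitesimal character. This happens for exactly one $i$. If $d_i$ is even, the infinitesimal character of $\pi_i$ lies in $\frac12+\Z$, so $n_i$ is even. If $d_i$ is odd and $n_i$ is even, the parameter of $\pi_{i,\infty}$ is a sum of $n_i/2$ representations induced from characters $(z/\bar z)^a$ of $\C^\times$ with $a\in\Z\setminus\{0\}$. Each has determinant $\mathrm{sgn}$. Since the central character is trivial, $4$ divides $n_i$.
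\end{proof}

Let $\mathbf d$ be the partition of $2g+1$ in which $d_i$ is repeated $n_i$ times. A part $d$ has the weights $(d-1)/2,(d-3)/2,\dots,(1-d)/2$. Write the weights of $\mathbf d$ as $\{0,\pm\nu_1,\dots,\pm\nu_g\}$ with $\nu_i\geq0$. They do not depend on $\ell$, and we may arrange $|\alpha_i|=\ell^{\nu_i}$. Put $\kappa(t)=\ell^{t/2}+\ell^{-t/2}$ and
\[
 \omega(\varphi)=\frac{\prod_{i=1}^g\kappa(\nu_i)}{\prod_{i=1}^{g-2}\kappa(i)},\qquad
 \omega(g,m)=\frac{\prod_{j=1}^m\kappa(j-\frac12)^2}{\prod_{i=g-2m+1}^{g-2}\kappa(i)}\quad(1\leq m\leq g/2).
\]
Thus $\omega(g,m)$ is the value of the first expression for the partition with parts $2g+1-4m$, $2m$, $2m$. By \eqref{eq:satake},
\begin{equation}\label{eq:omega}
 |\lambda_\ell(\varphi)|\leq\ell^{g-1/2}N_{g-2}\,\omega(\varphi),\qquad
 \Lambda_g(\ell)=\ell^{g-1/2}N_{g-2}\,\omega(g,1).
\end{equation}

\begin{prop}\label{prop:bound}
We have $\omega(\varphi)\leq\omega(g,m)$ for some $1\leq m\leq g/2$. Suppose that $L^p(s,\varphi)$ is holomorphic at $s=g-1$. If $g\geq4$, we can take $m\geq2$. If $g=3$, then $\omega(\varphi)\leq2\omega(3,1)/\kappa(1)$.
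\end{prop}
\begin{proof}
We first note that $\prod\kappa(\nu_i)$ increases with $\mathbf d$ in the dominance order. The function $k(t)=\log(\kappa(\max\{t,0\})/2)$ is convex. The sum of $\log(\kappa/2)$ over the weights of a part $d$ is $2\sum_{j\geq0}k((d-1)/2-j)$, which is convex in $d$. The claim follows from Karamata's inequality.

Suppose that some $n_i$ equals $1$. By Lemma~\ref{lem:shape} this index is unique, $\pi_i$ is trivial, and $d_i=2g+1-4m$ with $m\geq0$. If $m=0$, then $\lambda_\ell(\varphi)=\pm N_g$, which is impossible. The other parts occur with multiplicity at least two, so they form a partition dominated by $(2m,2m)$. Hence $\omega(\varphi)\leq\omega(g,m)$.

If $m=1$ and $g\geq3$, there is one other summand, with $(n_j,d_j)=(2,2)$ or $(4,1)$. Its Euler product converges absolutely at $s=g-1$. The factor $\prod_{|j|\leq g-2}\zeta^p(s+j)$ has a pole there, and so does $L^p(s,\varphi)$.

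Suppose now that all $n_i\geq2$. Then $n_i\geq3$ whenever $d_i$ is odd. So every part is at most $2m$, where $m=\lfloor g/2\rfloor$. For $g\neq3$ the partition $\mathbf d$ is dominated by $(2m,2m,2g+1-4m)$. For $g=3$ it is dominated by $(2,2,1,1,1)$, which gives the last assertion.
\end{proof}

\begin{lem}\label{lem:omega}
Let $2\leq m\leq g/2$. Then $\omega(g,m)<\omega(g,1)$. If $g\geq7$, then $\omega(g,m)<1$ for $\ell=2$, and $\omega(g,m)<\kappa(1)-2$ for $\ell\geq3$.
\end{lem}
\begin{proof}
We use $\kappa(a)\kappa(b)=\kappa(a+b)+\kappa(a-b)$. For $m\geq1$ it gives
\[
 \frac{\omega(2m+2,m+1)}{\omega(2m,m)}=\frac{\kappa(m+\frac12)^2}{\kappa(2m-1)\kappa(2m)}
 \leq\frac{\kappa(m+\frac12)^2}{\kappa(m)\kappa(m+1)}<1 .
\]
For $m\geq2$ the number $\omega(g,m)$ decreases with $g$. Hence $\omega(g,m)\leq\omega(2m,m)<\omega(2,1)=\omega(g,1)$. In the same way,
\[
 \frac{\omega(7,3)}{\omega(7,2)}=\frac{\kappa(\frac52)^2}{\kappa(2)\kappa(3)}<1,\qquad
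 \frac{\omega(8,4)}{\omega(7,3)}=\frac{\kappa(\frac72)^2}{\kappa(1)\kappa(6)}<1 .
\]
So for $g\geq7$ we have $\omega(g,m)\leq\omega(7,2)$. This is the product of $\kappa(\frac12)^2/\kappa(4)$ and $\kappa(\frac32)^2/\kappa(5)$, both of which decrease with $\ell$. It is less than $0.87$ for $\ell=2$ and less than $0.23$ for $\ell=3$. Finally, $\kappa(1)-2>0.3$ for $\ell\geq3$.
\end{proof}

\subsection{Poles of the standard $L$-function}
Poles of standard $L$-functions detect theta lifts by the work of Kudla and Rallis \cite{KR} and, for quaternionic groups, of Yamana \cite{Yamana}. We need to know that the particular series $\theta_{E,A}$ suffice. We obtain this by comparing residues of two Eisenstein series, as in the first term identity of \cite{KR}.

Let $e_1,\dots,e_g$ be the standard basis of $V$, and let $G'\subset G$ be the stabilizer of $e_1$. We regard $\varphi$ as a function on $G(\A)$.

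\begin{lem}\label{lem:period}
If $\Theta_h(\varphi)=0$ for every $h$, then $\int_{G'(\Q)\backslash G'(\A)}\varphi(yx)\,dy=0$ for every $x\in G(\A)$.
\end{lem}
\begin{proof}
The hypothesis says that $\varphi$ is orthogonal to all $r_n(E,\cdot)$. Let $r_n^*(E,A)$ count the maps $L_E\to L_A$ with $Q=n$ whose image is a direct summand. Factoring a map through the saturation of its image gives
\[
 r_n(E,A)=\sum_{d\mid n}\sum_{E'\in X_1}\frac{r_d(E,E')}{|\Aut E'|}\,r^*_{n/d}(E',A).
\]
By induction on $n$, the function $\varphi$ is orthogonal to all $r_n^*(E,\cdot)$.

Let $L\subset V$ be the lattice $x\cO^g$. Its summand $L\cap e_1B$ is the image of a map $j:L_E\to L$ with $Q(j)=n$, for some $E$ and $n$. Let $(L',j')$ be any pair counted by $r_n^*(E,\cdot)$. By Witt's theorem over $B$ we may assume that $L'\subset V$ and $j'=j$. The order $\cO$ contains an element of reduced trace one. So Witt's theorem also holds for direct summands of unimodular Hermitian modules over each completion of $\cO$ \cite{First}. It gives $L'=yL$ with $y\in G'(\A_{\rm fin})$.

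Thus the classes of such pairs, with their automorphism groups, are described by
\[
 G'(\Q)\backslash G'(\A_{\rm fin})/(G'(\A_{\rm fin})\cap xKx^{-1}).
\]
The integral is therefore a positive multiple of $\langle\varphi,r_n^*(E,\cdot)\rangle=0$.
\end{proof}

\begin{prop}\label{prop:pole}
Let $g\geq3$. If $\Theta_h(\varphi)=0$ for every $h$, then $L^p(s,\varphi)$ is holomorphic at $s=g-1$.
\end{prop}
\begin{proof}
Let $\mathbf H$ be the group of isometries of $V\oplus V^-$, where $V^-$ is $V$ with the form negated. It contains $G\times G$. For an automorphic form $\Psi$ on $\mathbf H(\A)$ put
\[
 I(\Psi)=\iint\Psi(x,y)\varphi(x)\overline{\varphi(y)}\,dx\,dy,
\]
where $x$ and $y$ run over the compact space $G(\Q)\backslash G(\A)$.

Let $\mathbf P_k$ be the stabilizer of the isotropic subspace spanned by the $(e_i,e_i)$ with $i\leq k$. The minimal parabolic subgroup $\mathbf P_0=\bigcap_{k=1}^g\mathbf P_k$ has Levi subgroup $(B^\times)^g$, and its half sum of roots is $(2g-\frac12,2g-\frac52,\dots,\frac32)$ in terms of $|\nrd|$. Let $\mathbf K$ be the product of $G(\R)\times G(\R)$ and the finite adelic stabilizer of $\cO^g\oplus\cO^g$. If $a\in\cO$ has reduced trace one, the vectors $(e_i,e_i)$ and $(e_ia,-e_i\bar a)$ form a hyperbolic basis of this lattice. In particular $\mathbf H(\A)=\mathbf P_0(\A)\mathbf K$.

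Let $F$ be the characteristic function of the open and closed set of $k\in\mathbf K$ with $k_p\in\mathbf P_g(\Q_p)(K_p\times K_p)$. Extend $F$ to sections $F_s$ and $F_z$ of the normalized inductions of $|\nrd|^s$ from $\mathbf P_g$ and of $\bigotimes_i|\nrd|^{z_i}$ from $\mathbf P_0$. Let $\mathbf E_g(s)$ and $\mathbf E(z)$ be their Eisenstein series. At $p$ the function $x\mapsto F_s(x,1)$ is the characteristic function of $K_p$, and at $\infty$ it equals one. The doubling method \cite{PSR} therefore gives
\begin{equation}\label{eq:doubling}
 I(\mathbf E_g(s))=c\,\frac{L^p(s+\frac12,\varphi)}{\zeta^p(s+g+\frac12)\prod_{i=1}^g\zeta^p(2s+2i-1)},\qquad c\neq0 .
\end{equation}
We must show that the left side is holomorphic at $s_0=g-\frac32$.

Put $\rho'=(2g-\frac52,2g-\frac92,\dots,\frac32)\in\C^{g-1}$ and $z^0=(\rho',-\frac12)$. We first locate the poles of $\mathbf E(z)$ near $z^0$. They are those of its constant term $\sum_wM(w,z)F_z$ \cite[IV.1]{MW}. The local operators at $p$ are holomorphic near the regular character $z^0$ \cite{Casselman}. At the other places $F_z$ is spherical. By the formula of Gindikin and Karpelevich, these places contribute a product of distinct factors $a(z_i\pm z_j)$ with $i<j$ and $a'(z_i)$. Up to functions without zeros or poles,
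\[
 a(t)=\frac{\zeta^p(t-1)\zeta^p(t)}{\zeta^p(t+1)\zeta^p(t+2)}\frac{\Gamma(t)}{\Gamma(t+2)},\qquad
 a'(t)=\frac{\zeta^p(t-\frac12)\zeta^p(2t)}{\zeta^p(t+\frac32)\zeta^p(2t+1)}\frac{\Gamma(t)}{\Gamma(t+\frac32)} .
\]
At $z^0$ the numbers $z_i-z_j$ are positive even integers and the numbers $z_i+z_j$ are positive odd integers. The function $\zeta^p$ has a simple zero at $0$ and a simple pole at $1$. So $a$ is holomorphic at $1$ and $a'$ is holomorphic at $-\frac12$. The only poles that remain are the simple poles of $a$ at $2$ and of $a'$ at $\frac32$. Hence
\[
 R(z)=\bigl(z_{g-1}-\tfrac32\bigr)\prod_{i=1}^{g-1}(z_i-z_{i+1}-2)\cdot\mathbf E(z)
\]
is holomorphic near $z^0$.

We restrict $R$ to two lines through $z^0$. On each we use induction in stages, together with Langlands' theorem that the iterated residue of a minimal Eisenstein series at the half sum of the positive roots is a constant function. This constant is nonzero for the spherical section. Applied to the Levi subgroup $\GL_g(B)$ of $\mathbf P_g$, the theorem gives
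\begin{equation}\label{eq:line}
 R(s+g-1,s+g-3,\dots,s+1-g)=c'(s-s_0)\mathbf E_g(s),\qquad c'\neq0 .
\end{equation}
The point $z^0$ corresponds to $s=s_0$.

The second line is $z=(\rho',t)$. Let $w$ be the permutation with $wz=(z_g,z_1,\dots,z_{g-1})$. By the functional equation, $\mathbf E(z)$ is the Eisenstein series of $M(w,z)F_z$ with parameter $wz$. This section is holomorphic near $(\rho',t)$ when $\operatorname{Re}t$ is large. The vector $\rho'$ is the half sum of the positive roots of the unitary factor of the Levi subgroup of $\mathbf P_1$. So for such $t$ the form $R(\rho',t)$ is a convergent Eisenstein series $\sum_\delta F'_t(\delta\,\cdot)$, where $\delta\in\mathbf P_1(\Q)\backslash\mathbf H(\Q)$ and $F'_t$ is induced from the character $|\nrd|^t\otimes\mathbf1$.

The set $\mathbf P_1(\Q)\backslash\mathbf H(\Q)$ consists of the isotropic lines. Since $V$ is definite and $\nrd B^\times=\Q_{>0}$, each line is spanned by a pair of unit vectors. By Witt's theorem $G(\Q)\times G(\Q)$ acts transitively on these lines. The stabilizer of $(e_1,e_1)B$ in $G\times G$ contains $G'\times G'$ as a normal subgroup, and $F'_t$ is left invariant under $G'(\A)\times G'(\A)$. Unfolding and Lemma~\ref{lem:period} give $I(R(\rho',t))=0$.

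By analytic continuation $I(R(z^0))=0$. The proposition now follows from \eqref{eq:line} and \eqref{eq:doubling}.
\end{proof}

\section{Spectral gap and the Ramanujan property}

\subsection{The second eigenvalue}\label{subsec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Proposition~\ref{prop:bound} and Lemma~\ref{lem:omega}, every nonconstant Hecke eigenfunction satisfies
\begin{equation}\label{eq:upper}
 \omega(\varphi)\leq\omega(g,1).
\end{equation}
Part~(1) follows from \eqref{eq:omega} and Corollary~\ref{cor:liminf}.

Let $g\geq3$. By Theorem~\ref{thm:lift}, the maximum in part~(2) is at most $\lambda_g(\ell,p)$. Choose a nonconstant Hecke eigenfunction with $|\lambda_\ell(\varphi)|=\lambda_g(\ell,p)$. By Corollary~\ref{cor:theta-eigen} it suffices to show that some $\Theta_h(\varphi)$ is nonzero. Suppose that they all vanish. By Proposition~\ref{prop:pole}, the sharper bounds of Proposition~\ref{prop:bound} apply to $\varphi$. On the other hand, \eqref{eq:lower} and \eqref{eq:omega} give
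\begin{equation}\label{eq:compare}
 \omega(\varphi)\geq\kappa(1)+\ell^{1/2-g}x_g(\ell,p).
\end{equation}
As $p\to\infty$ the right side tends to $\kappa(1)+2=\omega(g,1)$. The sharper bounds are less than $\omega(g,1)$ and independent of $p$. This is a contradiction for large $p$.

Now let $g\geq7$ and let $p$ be arbitrary. The right side of \eqref{eq:compare} is at least $\kappa(1)-2$. This contradicts Lemma~\ref{lem:omega} for $\ell\geq3$. For $\ell=2$ we have $p\geq3$ and $C_{g-1}>2C_g$, so $c_{g-1}>4c_g$. Hence
\[
 b(2)\geq c_{g-1}(2^{2g-3}+1)-c_g(2^{2g-1}+1)>0 .
\]
Then $x_g(2,p)>0$ and $\omega(\varphi)>\kappa(1)>1$, which again contradicts Lemma~\ref{lem:omega}.
\end{proof}

\subsection{The Ramanujan property}\label{subsec:ramanujan}

\begin{proof}[Proof of Theorem~\ref{thm:ramanujan}]
The four listed graphs have two vertices \cite{JZ}. For them $\beta(\ell)=-4,-1,-2,-6$, so their second eigenvalues are $2,5,10,18$ by Proposition~\ref{prop:measure}. Their degrees are $15,15,40,135$, and they are Ramanujan.

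In general \eqref{eq:lower} gives $\lambda_g(\ell,p)\geq N_{g-2}\ell^{g-1}(\sqrt\ell-1)^2$. This is at least $2\sqrt{N_g}$ when
\[
 N_{g-2}\,(\sqrt\ell-1)^4/\ell\geq4(1+\ell^{1-g})(1+\ell^{-g}).
\]
The left side increases with $g$ and $\ell$, and the right side decreases. The inequality holds for $(g,\ell)=(2,17),(3,7),(4,5),(5,3),(6,2)$. The twelve pairs that remain are treated, for all $p$, in Proposition~\ref{prop:small}.
\end{proof}

\subsection{The graph of good extensions}\label{subsec:good}

Let $\widetilde K_0\subset\widetilde K$ be the subgroup whose component at $\ell$ is the Siegel parahoric subgroup. The pairs $(A,H)$ are classified by $\widetilde G(\Q)\backslash\widetilde G(\A_{\rm fin})/\widetilde K_0$. The operator $U_\ell$ is the parahoric Hecke operator of $\varpi=\mathrm{diag}(\ell I_g,I_g)$, with the usual conventions; see \cite[Sections~4 and~5]{Pham}. It factors as $U_\ell=O\tau$, where
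\[
 \tau\Phi(A,H)=\Phi(A/H,A[\ell]/H),\qquad O\Phi(A,H)=\sum_{C\cap H=0}\Phi(A,C).
\]
Both factors belong to the Hecke algebra at $\ell$, and $\tau$ is unitary. The transversality graph on the Lagrangian subspaces of $\mathbb F_\ell^{2g}$ has the eigenvalues $(-1)^j\ell^{g(g+1)/2-j(g+1-j)}$ for $0\leq j\leq g$, where $j=0$ corresponds to the constants \cite{Brouwer}. So $O$ has norm at most $\ell^{g(g-1)/2}$ on the functions with $\sum_H\Phi(A,H)=0$ for every $A$.

\begin{proof}[Proof of Theorem~\ref{thm:good}]
The space of functions on pairs is a sum of spaces $\widetilde\pi^{\widetilde K_0}$, where $\widetilde\pi$ is an irreducible automorphic representation of $\widetilde G$. Each is stable under $O$ and $\tau$. The trivial representation gives the eigenvalue $\ell^{g(g+1)/2}$. If $\widetilde\pi_\ell$ is not spherical, then all sums $\sum_H\Phi(A,H)$ vanish, and $U_\ell$ has norm at most $\ell^{g(g-1)/2}<\ell^{(g^2-g+2)/2}$.

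In the remaining case $\widetilde\pi$ contains a nonconstant Hecke eigenfunction $\varphi$ on $X_g$. Let $\delta$ be the modulus character of the Borel subgroup. By the Langlands classification, $\widetilde\pi_\ell$ embeds in the principal series of an unramified character $\chi$ such that $|\chi|$ lies in the closed Weyl chamber containing $\delta^{-1/2}$. On the parahoric invariants of this principal series, $U_\ell$ has the eigenvalues
\[
 \ell^{g(g+1)/4}\alpha_0\prod_{i\in J}\alpha_i,\qquad J\subset\{1,\dots,g\}.
\]
Among them $\ell^{g(g+1)/4}\chi(\varpi)$ has the largest absolute value. Evaluation at the identity is an eigenfunctional of $U_\ell$ with this eigenvalue, and it does not vanish on the spherical vector. So this eigenvalue occurs in $\widetilde\pi_\ell$. The spectral radius of $U_\ell$ on $\widetilde\pi^{\widetilde K_0}$ is therefore $\ell^{e(\varphi)}$, where
\[
 e(\varphi)=\tfrac14g(g+1)+\tfrac12(\nu_1+\dots+\nu_g).
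\]

This exponent is independent of $\ell$. Letting $\ell\to\infty$ in \eqref{eq:upper} gives $\sum\nu_i\leq\frac12(g-1)(g-2)+1$, that is, $e(\varphi)\leq(g^2-g+2)/2$. By \eqref{eq:u} there is a nonconstant Hecke eigenfunction with $\Theta_{h_0}(\varphi)\neq0$. For this function, Corollary~\ref{cor:theta-eigen} gives
\[
 \lambda_\ell(\varphi)=\lambda_\ell(f,h_0)\sim\ell^{(g^2-g+2)/2}\qquad(\ell\to\infty).
\]
Since $|\lambda_\ell(\varphi)|\leq2^g\ell^{e(\varphi)}$ by \eqref{eq:satake}, we conclude that $e(\varphi)=(g^2-g+2)/2$.
\end{proof}

\appendix
\section{Small dimensions and degrees}

All numerical values below are computed from \eqref{eq:eis} and \eqref{eq:b}. For $g=2$ there is a closed formula. Put $s=p+1/p$. The classical identity
$12\sum_{j=1}^{n-1}\sigma_1(j)\sigma_1(n-j)=5\sigma_3(n)+(1-6n)\sigma_1(n)$ gives
\begin{equation}\label{eq:g2}
 \beta(n)=\frac{b'(n)}{b'(1)},\qquad b'(n)=(p-6n)\sigma_1(n)+\frac{10\,\sigma_3(n)}{s}\qquad(n<p).
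\end{equation}

\subsection{The remaining cases of Theorem~\ref{thm:ramanujan}}

\begin{prop}\label{prop:small}
Let $(g,\ell)$ be a pair in Table~\ref{tab:t}. If $(g,\ell,p)$ is not one of the four triples in Theorem~\ref{thm:ramanujan}, then $\cG_g(\ell,p)$ is not Ramanujan.
\end{prop}

\begin{table}[ht]
\caption{Numbers $t$ with $N_{g-2}(t+\ell^{g-1}+\ell^g)>2\sqrt{N_g-1}$}\label{tab:t}
\(
\begin{array}{c|cccccc|ccc|cc|c}
 g&2&2&2&2&2&2&3&3&3&4&4&5\\
 \ell&2&3&5&7&11&13&2&3&5&2&3&2\\ \hline
 t&3/2&1/2&-5&-16&-55&-84&-4&-19&-103&-17&-92&-43
\end{array}
\)
\end{table}

\begin{proof}
By \eqref{eq:lower} it suffices to show that $x_g(\ell,p)\geq t$, and this holds if $\beta(\ell)\geq t$.

For $p<\ell$ the cases allowed by \eqref{eq:standing} are the following, and $\beta(\ell)>t$ in each.
\[
\begin{array}{c|cccccc|c|c}
 g&2&2&2&2&2&2&3&4\\
 (\ell,p)&(7,5)&(11,5)&(13,5)&(11,7)&(13,7)&(13,11)&(5,3)&(3,2)\\ \hline
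 \beta(\ell)&6&32&-38&-8&28&128/3&6&12
\end{array}
\]
From now on $p>\ell$.

Let $g\geq3$ and put $\Sigma=\sum_{j=1}^{\ell-1}\sigma_1(j)\sigma_{2g-3}(\ell-j)$. Then
\[
 b(\ell)=c_1(\ell+1)+c_{g-1}(\ell^{2g-3}+1)+c_1c_{g-1}\Sigma-c_g(\ell^{2g-1}+1).
\]
Since $c_1c_{g-1}/c_g\geq24C_{g-1}/C_g$, the number $(b(\ell)-tb(1))/c_g$ is at least
\[
 \Delta(p)=(\ell+1-t)\frac{c_1}{c_g}+(\ell^{2g-3}+1-t)\frac{c_{g-1}}{c_g}+\frac{24C_{g-1}\Sigma}{C_g}-(\ell^{2g-1}+1-t).
\]
The function $\Delta$ increases with $p$. It is positive at the first prime $p_0$ to be considered:
\[
\begin{array}{c|cccccc}
 (g,\ell)&(3,2)&(3,3)&(3,5)&(4,2)&(4,3)&(5,2)\\ \hline
 \Sigma&1&12&200&1&36&1\\
 p_0&5&5&7&3&5&3\\
 \lfloor\Delta(p_0)\rfloor&14&14&98&85&1159&916
\end{array}
\]

Let $g=2$ and $5\leq\ell\leq13$. Then $p\geq7$ and $b'(1)\geq12/5$. The inequality of arithmetic and geometric means gives
\[
 \frac{b'(\ell)}{\ell+1}=s+\frac{10(\ell^2-\ell+1)}{s}-6\ell-\frac1p\geq2\sqrt{10(\ell^2-\ell+1)}-6\ell-\frac17 .
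\]
Thus $b'(\ell)>-7$ for these four primes, and $\beta(\ell)>-3>t$.

Let $g=2$ and $\ell\leq3$. The numbers
\[
 b'(2)-\tfrac32b'(1)=\tfrac32p-27+\frac{75}{s},\qquad
 b'(3)-\tfrac12b'(1)=\tfrac72p-69+\frac{275}{s}
\]
are positive for $p\geq17$. For $p=5$ we have $\beta(3)=2$. Only $p=11$ and $p=13$ remain, and \eqref{eq:g2} gives
\[
\begin{array}{c|ccccc}
 p&\beta(2)&\beta(4)&\beta(8)&\beta(3)&\beta(9)\\ \hline
 11&13/15&-64/15&-14/3&-7/15&314/15\\
 13&14/11&-30/11&-10&2/11&65/11
\end{array}
\]
For $\ell=2$ the integral
\[
 \int x^2(x-\tfrac32)\,d\varrho=\beta(8)-\tfrac32\beta(4)+16\beta(2)-12
\]
equals $18/5$ and $27/11$, respectively. So $x_2(2,p)>3/2$. For $\ell=3$ we have
\[
 \lambda_2(3,p)^2\geq\int(x+12)^2\,d\varrho=\beta(9)+24\beta(3)+171>156=4(N_2-1).\qedhere
\]
\end{proof}

\subsection{The Richelot isogeny graph}

\begin{prop}\label{prop:FS}
For every prime $p\geq293$ we have $\lambda_2(2,p)>11$.
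\end{prop}
\begin{proof}
By \eqref{eq:lower} it suffices to show that $x_2(2,p)>5$. For $g=\ell=2$ we have
\[
 (x-5)(x^3+2x^2-11x-9)^2=P_7-P_6+10P_5-12P_4+75P_3-131P_2+419P_1-1197P_0 .
\]
Since $p>2^7$, Proposition~\ref{prop:measure} and \eqref{eq:g2} give
\[
 b'(1)\int(x-5)(x^3+2x^2-11x-9)^2\,d\varrho=654p-272214+\frac{24523560}{s}.
\]
The right side exceeds $3000$ at $p=293$ and increases for $p\geq293$. Hence the support of $\varrho$ contains a point greater than $5$.
\end{proof}

\end{document}
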